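\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand\qbin[3]{\textnormal{bin}_{#3}(#1,#2)}

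\title[Pointless plane curves and the density of MRD codes]{Pointless Plane Curves and the Asymptotic Density \\ of MRD Codes with Three Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact asymptotic density of linear $3\times m$ MRD codes as the field size $q$ grows, for every $m\ge 3$ and in every characteristic. Apart from five small values of $m$, which we also settle, the density is asymptotic to an explicit constant times $q^{-e}$. Here $e=m^2/4$ if $4$ divides $m$, $e=m^2/4+3$ if $m\equiv 2 \pmod 4$, and $e=(m^2+6m-15)/4$ if $m$ is odd. To our knowledge, this is the first infinite family of parameters for which MRD codes are sparse and their exact asymptotic density is established. The proof uses no classification of semifields. It counts plane curves without rational points, each weighted by the number of its determinantal representations. We also obtain the asymptotic density of three-dimensional, full-rank square codes, and show that almost all full-rank $3\times m$ MRD codes have trivial right idealizer.
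\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

How likely is a random linear space of matrices to be an optimal rank-metric code? Let $m\ge n$. A subspace of $\F_q^{n\times m}$ whose non-zero elements all have rank at least $d$ has dimension at most $m(n-d+1)$, and the subspaces reaching this bound are the \textit{maximum rank distance} (MRD) codes. Gruica, Ravagnani, Sheekey and Zullo~\cite[Problem~1]{grsz} ask for the asymptotic proportion of MRD codes among all subspaces of that dimension. This paper is about the limit $q\to+\infty$.

For $n=2$ the proportion has a positive limit, found by Antrobus and Gluesing-Luerssen~\cite{agl}. For $n\ge3$ and $d \ge 2$ it tends to zero, as proved by Gruica and Ravagnani~\cite{gr} after the earlier bounds of~\cite{agl,br}. The rate of decay is much harder to find. Gluesing-Luerssen~\cite{gl} computed it for $3\times 3$ matrices, using Menichetti's classification of three-dimensional semifields. A formula for full-rank $n\times n$ codes with $n$ prime was derived in~\cite{grsz} from a later theorem of Menichetti~\cite{men}. However, Nagy and Zhou~\cite{nz} have since given counterexamples to that theorem for every prime $n\ge5$. As far as we know, this leaves $3\times3$ as the only size for which MRD codes are sparse and the exact rate is established.

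We solve the problem for $n=3$ and all $m$. The two non-trivial distances, $d=2$ and $d=3$, have the same density. Write $\Delta(N)=\sum_{i=0}^N(-1)^i/i!$. For $m\notin\{3,5,6,9,15\}$, we prove that this density is asymptotic to
\[
\begin{cases}
\ \dfrac12\,\Delta\!\left(\dfrac{m^2}{4}\right) q^{-m^2/4} & \mbox{if } m\equiv0 \pmod 4,\\[12pt]
\ \dfrac16\,\Delta\!\left(\dfrac{m^2}{4}-3\right) q^{-m^2/4-3} & \mbox{if } m\equiv2 \pmod 4,\\[12pt]
\ \dfrac16\left(2\left\lfloor\dfrac{m-3}{4}\right\rfloor+1\right)\Delta\!\left(\dfrac{(m-3)^2}{4}\right) q^{-(m^2+6m-15)/4} & \mbox{if $m$ is odd}.
\end{cases}
\]
Theorem~\ref{thm:main} gives the full statement, with an error term and the five remaining values of $m$. For comparison, the upper bound of~\cite{gr} is $O(q^{-1})$ for all these parameters.

A full-rank $3\times m$ MRD code amounts to an $m\times m$ matrix of linear forms in three variables whose determinant defines a plane curve without $\F_q$-points. For large $q$, no geometric component of such a curve is defined over $\F_q$. Most of these curves consist of two conjugate components when $m$ is even. When $m$ is odd and large, most consist of two conjugate components and three conjugate lines.

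It is not enough to count the curves, because the number of matrices over $\F_q$ with a given determinant depends on the curve. We show that this number is governed by the orientations of the dual graph of the curve whose out-degrees are invariant under Frobenius. When $m\equiv 2\pmod 4$, two conjugate components meet in an odd number of points, and there is no such orientation. The matrix is then forced to lose extra rank at three or more points. This is the source of the factor $q^{-3}$ in the second formula.

Several ingredients come from the theory of compactified Jacobians, notably Beauville's orientation criterion~\cite{prym} and a dimension count of Altman, Iarrobino and Kleiman~\cite{aik}. Asgarli, Duan, Kaplan and Lai~\cite{adkl} have also approached density questions in the rank metric geometrically; for $3\times3$ MRD codes their method gives the bound $O(q^{-1})$. We do not determine the density for any $n\ge4$. In particular, we do not settle the square case considered in~\cite{grsz}.

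\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and recalls earlier results. Section~\ref{sec:curves} rewrites the density as a weighted count of plane curves. The weights are estimated in Section~\ref{sec:weights} and the curves are counted in Section~\ref{sec:count}. Section~\ref{sec:main} contains the main theorem and its consequences.

\medskip
\section{MRD Codes and Their Density Function}\label{sec:prelim}

In this section we state the problem and the point-counting estimate that we use throughout.

\begin{notation}
We fix an integer $m\ge3$. The letter $q$ denotes a prime power and $K$ an algebraic closure of $\F_q$. ``Frobenius'' always means the $q$-th power map. Points, components and dimensions are taken over $K$, and ``rational'' means defined over $\F_q$. Unless stated otherwise, the constants implied by $O(\cdot)$ depend only on $m$. We let
\[
\Delta(N):=\sum_{i=0}^N\frac{(-1)^i}{i!},
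\]
which is the proportion of permutations of $N$ objects having no fixed point.
\end{notation}

\subsection{The Density Problem}

\begin{definition}
Let $2\le d\le n\le m$. The \textbf{minimum distance} $d^\rk(\mC)$ of a non-zero subspace $\mC\le\F_q^{n\times m}$ is the least rank of a non-zero element. We call $\mC$ an \textbf{MRD code} if its dimension is $m(n-d^\rk(\mC)+1)$, and \textbf{full-rank} if $d^\rk(\mC)=n$. The \textbf{density function} is
\[
\delta_q^\rk(n\times m,k,d):=\frac{|\{\mC\le\F_q^{n\times m}\mid \dim(\mC)=k,\ d^\rk(\mC)\ge d\}|}{\qbin{mn}{k}{q}},
\]
where $\qbin{mn}{k}{q}$ is the number of $k$-dimensional subspaces of $\F_q^{n\times m}$.
\end{definition}

\begin{problem}[see \text{\cite[Problem 1]{grsz}}]\label{pb}
Find the asymptotics of $\delta_q^\rk(n\times m,m(n-d+1),d)$ as $q\to+\infty$.
\end{problem}

The results closest to ours are the following. They are recalled for comparison and are not used in the proofs.

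\begin{theorem}[\cite{agl,gl,gr}]\label{thm:known}
As $q\to+\infty$ we have:
\begin{enumerate}
\item $\delta_q^\rk(2\times m,m,2)\to\Delta(m)$;
\item $\delta_q^\rk(3\times3,3,3)\sim\frac13q^{-3}$;
\item $\delta_q^\rk(n\times m,m(n-d+1),d)= O\big(q^{-(d-1)(n-d+1)+1}\big)$.
\end{enumerate}
\end{theorem}

Delsarte~\cite{del} showed that the dual of an MRD code under the trace product is MRD. Therefore
\begin{equation}\label{eq:dual}
\delta_q^\rk(3\times m,2m,2)=\delta_q^\rk(3\times m,m,3),
\end{equation}
and for $n=3$ it suffices to study full-rank codes.

\subsection{Counting Points}
We use the Lang--Weil estimate in its standard uniform version.

\begin{theorem}[Lang--Weil~\cite{lw}]\label{thm:lw}
Let $X\subseteq K^N$ be a Frobenius-stable, locally closed set of dimension at most $h$. Suppose that $N\le b$ and that $X$ is described by at most $b$ polynomials of degree at most $b$. If exactly $a$ of the $h$-dimensional irreducible components of $X$ are Frobenius-stable, then
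\[
|X(\F_q)|=a\,q^h+O\big(q^{h-1/2}\big),
\]
where the implied constant depends only on $b$. Moreover, $a$ is bounded in terms of $b$.
\end{theorem}

Whenever we apply this theorem, $b$ is bounded in terms of $m$.

\medskip
\section{MRD Codes and Plane Curves}\label{sec:curves}

In this section we express the density of $3\times m$ MRD codes as a sum over plane curves. We then recall the sheaves attached to matrices of linear forms.

\begin{definition}
A \textbf{curve} of degree $m$ is a non-zero form $F\in K[x_0,x_1,x_2]$ of degree $m$, taken up to scalars and identified with the subscheme of $\PP^2$ that it defines. A curve over $\F_q$ is \textbf{pointless} if it contains no point of $\PP^2(\F_q)$. A curve is \textbf{transverse} if it is reduced, its components are smooth, any two of them meet transversally, and no three of them have a common point.
\end{definition}

\begin{notation}
We identify $K^{3m^2}$ with the space of $m\times m$ matrices of linear forms $M=x_0A_0+x_1A_1+x_2A_2$. For a curve $C$ of degree $m$ with equation $F$, we let
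\[
X_C:=\{M\mid \det M\in K^\times F\}.
\]
We also set
\[
B:=\frac{m(m+3)}2,\qquad D:=3m^2-B=2m^2+\frac{m(m-3)}{2}=m^2+3\binom m2 .
\]
Thus $B$ is the dimension of the projective space of curves of degree $m$. If $C$ is defined over $\F_q$, its \textbf{weight} is $w(C):=q^{-D}\,|X_C(\F_q)|$.
\end{notation}

\begin{proposition}\label{prop:sum}
Both $\delta_q^\rk(3\times m,m,3)$ and $\delta_q^\rk(m\times m,3,m)$ are of the form
\[
\big(1+O(q^{-1})\big)\,q^{-B}\sum_{C}w(C),
\]
where $C$ ranges over the pointless curves of degree $m$ over $\F_q$.
\end{proposition}

\begin{proof}
Given $N_1,\dots,N_m\in\F_q^{3\times m}$, let $M(x)$ be the matrix with rows $xN_1,\dots,xN_m$, where $x=(x_0,x_1,x_2)$. Every rational matrix of linear forms arises exactly once in this way. For $u\in\F_q^m$, the matrix $\sum_i u_iN_i$ has rank less than $3$ if and only if $uM(x)=0$ for some non-zero $x\in\F_q^3$. Hence $(N_1,\dots,N_m)$ is an ordered basis of a full-rank MRD code if and only if $\det M$ defines a pointless curve. The same condition says that $(A_0,A_1,A_2)$ is an ordered basis of a full-rank code in $\F_q^{m\times m}$.

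There are $q^D\sum_Cw(C)$ such matrices $M$. To obtain the two densities we divide by $\prod_{i=0}^{m-1}(q^{3m}-q^i)$ and by $\prod_{i=0}^{2}(q^{m^2}-q^i)$, respectively. Both products are $q^{3m^2}(1+O(q^{-1}))$.
\end{proof}

The equivalence of the two counts in this proposition is the tensor argument of~\cite[Section~6.1]{grsz}.

To a matrix $M$ with $\det M\ne0$ we attach the sheaf $\mF_M$ on $\PP^2$ defined by
\begin{equation}\label{eq:res}
0\to\mO(-2)^m\xrightarrow{\ M\ }\mO(-1)^m\to\mF_M\to0 .
\end{equation}
Its fibre at a point $P$ has dimension equal to the corank of $M(P)$. A sheaf is \textbf{acyclic} if all its cohomology groups vanish. The next statement is classical and holds in every characteristic; see~\cite[Section~1]{beau} and~\cite[Proposition~2.1]{es}. Its last part is the uniqueness of minimal free resolutions.

\begin{theorem}\label{thm:ulrich}
Up to isomorphism, the sheaves $\mF_M$ are precisely the acyclic coherent sheaves on $\PP^2$ of pure dimension one and multiplicity $m$. Two matrices give isomorphic sheaves if and only if they lie in the same orbit of $\GL_m(K)\times\GL_m(K)$, and the stabilizer of $M$ is isomorphic to $\Aut(\mF_M)$.
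\end{theorem}

\begin{remark}\label{rem:rankone}
Let $C$ be reduced and $M\in X_C$. The corank of $M$ at a point is at most the multiplicity of $C$ there, so it is $1$ at all smooth points. Thus $\mF_M$ is a torsion-free $\mO_C$-module of rank one on each component. At a point $P$ of corank $1$, the matrix $M$ is locally equivalent to $\mathrm{diag}(1,\dots,1,\det M)$, and so $(\mF_M)_P\cong\mO_{C,P}$.
\end{remark}

\medskip
\section{The Weight of a Plane Curve}\label{sec:weights}

This section contains three estimates for $w(C)$. The first applies to every pointless curve, including the non-reduced ones. The second exploits a parity obstruction. The third gives the main term for transverse curves.

\subsection{A General Upper Bound}
We begin by showing that no curve carries an unexpectedly large number of codes.

\begin{proposition}\label{prop:bounded}
Every pointless curve $C$ of degree $m$ satisfies $w(C)=O(1)$.
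\end{proposition}

The proof reduces to pencils of nilpotent matrices. In characteristic zero the next lemma is due to Charbonnel and Moreau~\cite{cm}, and it is closely related to the bound of Chaudouard and Laumon for the global nilpotent cone~\cite{cl}. We give a proof valid in every characteristic.

\begin{lemma}\label{lem:nil}
The variety of pairs $(A_1,A_2)$ of $m\times m$ matrices over $K$ such that $x_1A_1+x_2A_2$ is nilpotent for all $x_1,x_2$ has dimension at most $3\binom m2$.
\end{lemma}

\begin{proof}
Regard such a pair as a map $\varphi:\mO^m\to\mO(1)^m$ on $\PP^1$. The sheaves $\mK_i=\ker(\varphi^i)$ form a flag of subbundles of $\mO^m$, and $\varphi(\mK_i)\subseteq\mK_{i-1}(1)$. Since $\mO^m/\mK_i$ embeds in $\mO(i)^m$, there are finitely many possibilities for the ranks and degrees of the $\mK_i$. Fix them, and let $Y$ be the scheme of all pairs consisting of a flag of subbundles with these ranks and degrees and a map $\varphi$ with $\varphi(\mK_i)\subseteq\mK_{i-1}(1)$. It is of finite type. It suffices to show that its tangent space has dimension at most $3\binom m2$ at each point where the flag is the kernel flag of $\varphi$.

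Fix such a point. Let $\mathfrak g=\mathcal{E}nd(\mO^m)$, let $\mathfrak p\subseteq\mathfrak g$ be the subbundle preserving the flag, and let $\mathfrak n\subseteq\mathfrak p$ be the subbundle sending each $\mK_i$ into $\mK_{i-1}$. Denote the rank of $\mathfrak n$ by $N$, so that $N\le\binom m2$. The points of $Y$ are sections of a smooth fibration over $\PP^1$, whose fibres are vector bundles over a flag variety. The tangent space to $Y$ is therefore $H^0(\mT)$, where $\mT$ is the pull-back of the relative tangent bundle. It fits in an exact sequence
\[
0\to\mathfrak n(1)\to\mT\to\mathfrak g/\mathfrak p\to0 .
\]
The trace form identifies $\mathfrak g/\mathfrak p$ with the dual of $\mathfrak n$. Hence $\mT$ has rank $2N$ and degree $N$.

The conjugation action of $\GL_m$ gives a map $\mathfrak g\to\mT$. At the generic point of $\PP^1$ its kernel is the centralizer of $\varphi$, because every matrix commuting with $\varphi$ preserves the kernel flag. By the Jordan normal form, this centralizer has dimension $\sum_i \rk(\mK_i/\mK_{i-1})^2=m^2-2N$. So the map is generically surjective. As $\mathfrak g$ is a trivial bundle, $\mT$ has no line bundle summand of negative degree. We conclude that $h^0(\mT)=N+2N\le3\binom m2$.
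\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Consider the morphism $(A_1,A_2)\mapsto\det(x_0I+x_1A_1+x_2A_2)$. The local dimension of its fibres is upper semicontinuous on the source, and is unchanged when $(A_1,A_2)$ is multiplied by a non-zero scalar. It is therefore largest at the origin. The fibre through the origin is the variety of Lemma~\ref{lem:nil}, so all fibres have dimension at most $3\binom m2$.

Since $C$ is pointless, we can normalize its equation by $F(1,0,0)=1$. Every $M\in X_C$ has $A_0$ invertible, and $A_0^{-1}M$ gives a point in the fibre over $F$. By Theorem~\ref{thm:lw},
\[
|X_C(\F_q)|=|\GL_m(\F_q)|\cdot O\Big(q^{3\binom m2}\Big)=O(q^D).\qedhere
\]
\end{proof}

\subsection{A Parity Obstruction}
The aim of this subsection is the following improvement of Proposition~\ref{prop:bounded}. No assumption is made on the singularities of the curve.

\begin{proposition}\label{prop:parity}
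Let $m=2s$ with $s$ odd. Let $C=C_1\cup C_2$ be a pointless curve, where $C_1$ and $C_2$ are distinct integral curves of degree $s$ exchanged by Frobenius. Then $w(C)=O(q^{-3})$.
\end{proposition}

We first show that each point of corank at least $2$ imposes a condition on $M$. The idea of passing to the Hilbert scheme is taken from~\cite{aik}. We use the fact that the subschemes of $\PP^2$ of length $\ell\ge1$ supported at a given point form a variety of dimension $\ell-1$, in every characteristic; see~\cite{iar,premet}.

\begin{lemma}\label{lem:corank}
Let $C$ be a reduced curve of degree $m$ and let $P_1,\dots,P_j$ be distinct singular points of $C$. The set $X'$ of matrices $M\in X_C$ having corank at least $2$ at each $P_i$ has dimension at most $D-j$.
\end{lemma}

\begin{proof}
For $M\in X'$, let $M'$ consist of the first $m-1$ columns of $M$, and let $Z\subseteq\PP^2$ be the scheme defined by the maximal minors of $M'$. Expanding $\det M$ along the last column shows that $Z\subseteq C$. Moreover, $Z$ contains $P_1,\dots,P_j$.

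The matrix $M$ has rank $m-1$ at the smooth points of $C$. After a general column operation, $M'$ has rank $m-1$ somewhere on each component of $C$, and so $Z$ is finite. Every irreducible component of $X'$ is stable under the connected group $\GL_m(K)$. Hence the matrices with $Z$ finite form a dense open subset of $X'$, and we may restrict our attention to them.

By the Hilbert--Burch theorem, $M'$ is the matrix of the minimal free resolution of the homogeneous ideal of $Z$, and $Z$ has length $\binom m2$. We now count parameters in three steps.
\begin{enumerate}
\item The subschemes of length $\ell$ of the smooth locus of $C$ depend on $\ell$ parameters. Those of length $\ell\ge1$ supported at a given singular point depend on at most $\ell-1$. Since $Z$ contains $j$ singular points, it varies in a family of dimension at most $\binom m2-j$.
\item The scheme $Z$ determines $M'$ up to the action of $\GL_m(K)\times\GL_{m-1}(K)$. A one-dimensional group of scalars acts trivially, so the orbit has dimension at most $m^2+(m-1)^2-1$.
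\item Given $M'$, the determinant of $M$ is a linear function of the last column. By the Hilbert--Burch theorem, its kernel is spanned by the $m-1$ columns of $M'$. Since the determinant is prescribed up to a scalar, the last column lies in a space of dimension at most $m$.
\end{enumerate}
The three numbers add up to $2m^2-m+\binom m2-j=D-j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Let $M\in X_C(\F_q)$ and $\mF=\mF_M$. Let $\mF_i$ be the restriction of $\mF$ to $C_i$ modulo torsion. Since $\mF$ is torsion-free, we have an exact sequence
\[
0\to\mF\to\mF_1\oplus\mF_2\to\mQ\to0,
\]
where $\mQ$ is supported on $C_1\cap C_2$. As $M$ is rational, the sheaves $\mF_1$ and $\mF_2$ are conjugate and have the same Euler characteristic. Since $\chi(\mF)=0$, the length of $\mQ$ is $2\chi(\mF_1)$, which is even. On the other hand, the intersection multiplicities $I_P=I_P(C_1,C_2)$ add up to $s^2$, which is odd. The set
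\[
\Sigma=\{P\in C_1\cap C_2\mid \mathrm{length}(\mQ_P)\not\equiv I_P \!\!\pmod 2\}
\]
therefore has odd cardinality. It is Frobenius-stable and has no rational point, so $|\Sigma|\ge3$.

If $M$ has corank $1$ at a point $P\in C_1\cap C_2$, then $\mF_P\cong\mO_{C,P}$ by Remark~\ref{rem:rankone}. In that case $\mQ_P\cong\mO_{C_1\cap C_2,P}$ has length $I_P$, and $P\notin\Sigma$. Thus $X_C(\F_q)$ lies in the set of matrices in $X_C$ that have corank at least $2$ at three or more points of $C_1\cap C_2$. This set is Frobenius-stable, and it has dimension at most $D-3$ by Lemma~\ref{lem:corank}. The result follows from Theorem~\ref{thm:lw}.
\end{proof}

\subsection{Transverse Curves}
For a transverse curve, the weight can be read off from the way in which the components meet.

\begin{definition}
Let $C$ be a transverse curve with components $C_1,\dots,C_t$, and let $S$ be a set of nodes of $C$. An \textbf{orientation} of $(C,S)$ assigns each node outside $S$ to one of the two components through it. Its \textbf{score vector} is $o=(o_1,\dots,o_t)$, where $o_i$ is the number of nodes assigned to $C_i$. If $C$ is rational and $S$ is Frobenius-stable, we let $a(C,S)$ be the number of distinct score vectors that are constant on the Frobenius orbits of components.
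\end{definition}

Only the score vector is required to be invariant in this definition. The orientation need not be.

\begin{theorem}\label{thm:nodal}
Let $C$ be a transverse curve of degree $m$ over $\F_q$. Then
\[
w(C)=\big(1+O(q^{-1/2})\big)\sum_{S}a(C,S)\,q^{-|S|},
\]
where $S$ ranges over the Frobenius-stable sets of nodes of $C$.
\end{theorem}

For a set $S$ of nodes, let $\pi:C_S\to C$ be the partial normalization at $S$. The curve $C_S$ may be disconnected, and its irreducible components are again $C_1,\dots,C_t$. For a line bundle $\mL$ on $C_S$ we write $o(\mL)=(\chi(\mL|_{C_i}))_i$. Prescribing $o(\mL)$ is the same as prescribing the degree of $\mL$ on each component. The next lemma is Beauville's criterion~\cite[Lemma~2.1]{prym}. We include the short proof, which is independent of the characteristic.

\begin{lemma}\label{lem:orient}
There is an acyclic line bundle $\mL$ on $C_S$ with $o(\mL)=o$ if and only if $o$ is a score vector of $(C,S)$.
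\end{lemma}

\begin{proof}
Let $E$ be the set of nodes outside $S$. A line bundle $\mL$ on $C_S$ is given by line bundles $\mL_i$ on the $C_i$ and, once their fibres at the nodes are trivialized, by gluing constants $\lambda_P\in K^\times$ for $P\in E$. The exact sequence
\[
0\to\mL\to\bigoplus_i\mL_i\to\bigoplus_{P\in E}K\to0
\]
shows that $\mL$ is acyclic if and only if $H^1(\mL_i)=0$ for all $i$ and the map
\[
\bigoplus_iH^0(\mL_i)\to K^E,\qquad(\sigma_i)_i\mapsto\big(\sigma_i(P)-\lambda_P\,\sigma_j(P)\big)_{P},
\]
is bijective. Here $C_i$ and $C_j$, with $i<j$, are the components through $P$.

Suppose that all $H^1(\mL_i)$ vanish and that $\sum_io_i=|E|$. Expanding the determinant of this map by linearity in its rows gives one term for each orientation, and different orientations give different monomials in the $\lambda_P$. Consider the orientation that assigns the set $E_i$ to $C_i$. Its coefficient is non-zero if and only if every evaluation map $H^0(\mL_i)\to K^{E_i}$ is bijective. This forces $|E_i|=o_i$, which proves necessity.

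Conversely, take an orientation with $|E_i|=o_i$. A general line bundle of Euler characteristic zero on a smooth curve is acyclic, so we can choose $\mL_i$ with $\mL_i(-E_i)$ acyclic. Then $\chi(\mL_i)=o_i$, the group $H^1(\mL_i)$ vanishes, and the evaluation maps are bijective. The determinant is thus a non-zero polynomial in the $\lambda_P$, and general gluing constants give an acyclic bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
A torsion-free module of rank one on both branches of a node is isomorphic either to the local ring or to its normalization; see e.g.~\cite{os}. Hence for $M\in X_C$ we have $\mF_M\cong\pi_*\mL$, where $S$ is the set of nodes at which $M$ has corank $2$, and $\mL$ is a line bundle on $C_S$, unique up to isomorphism. Let $X_{C,S}$ be the locally closed set of matrices giving $S$, and let $X_{C,S,o}$ be the subset on which $o(\mL)=o$. By Theorem~\ref{thm:ulrich} and Lemma~\ref{lem:orient}, the latter is non-empty exactly when $o$ is a score vector.

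We claim that $X_{C,S,o}$ is then constructible and irreducible, of dimension $D-|S|$. The acyclic bundles with $o(\mL)=o$ form a non-empty open subset $U$ of a connected component of the Picard scheme of $C_S$. So $U$ is irreducible of dimension $h^1(\mO_{C_S})$. Choose a Poincar\'e bundle over $U$ and write $\mF=\pi_*\mL$. By~\eqref{eq:res}, the spaces
\[
H^0(\mF(1))\qquad\mbox{and}\qquad\ker\big(H^0(\mF(1))\otimes H^0(\mO(1))\to H^0(\mF(2))\big)
\]
form two vector bundles of rank $m$ on $U$. A basis of each space determines a matrix $M$ with $\mF_M\cong\mF$. The variety of pairs of bases is irreducible of dimension $2m^2+h^1(\mO_{C_S})$. It maps onto $X_{C,S,o}$, and its fibres are free orbits of $\Aut(\mF)=H^0(\mO_{C_S})^\times$. The image therefore has dimension
\[
2m^2-\chi(\mO_{C_S})=2m^2-\chi(\mO_C)-|S|=D-|S|,
\]
as claimed.

The sets $X_{C,S,o}$ partition $X_{C,S}$, so their closures are its distinct irreducible components. Frobenius permutes all these sets according to its action on the pairs $(S,o)$. In particular, $X_{C,S}(\F_q)$ is empty unless $S$ is Frobenius-stable and $a(C,S)\ge1$. In the remaining case, Theorem~\ref{thm:lw} gives
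\[
|X_{C,S}(\F_q)|=\big(1+O(q^{-1/2})\big)\,a(C,S)\,q^{D-|S|}.
\]
Summing over $S$ completes the proof.
\end{proof}

The numbers $a(C,S)$ can be computed with the following criterion. For a set $I$ of components, let $e(I)$ be the number of nodes outside $S$ that lie on two members of $I$.

\begin{lemma}\label{lem:hall}
Let $C$ be rational and $S$ Frobenius-stable. A Frobenius-invariant integer vector $o$ is a score vector of $(C,S)$ if and only if $\sum_{i\in I}o_i\ge e(I)$ for every Frobenius-stable set $I$ of components, with equality for the set of all components.
\end{lemma}

\begin{proof}
By Hall's marriage theorem, $o$ is a score vector if and only if these conditions hold for all sets $I$. The function $I\mapsto\sum_{i\in I}o_i-e(I)$ is submodular, so the union of all its minimizers is again a minimizer. This union is Frobenius-stable. It is therefore enough to test the stable sets.
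\end{proof}

\medskip
\section{Counting Pointless Curves}\label{sec:count}

In this section we sort the pointless curves by their factorization pattern. We count the curves with a given pattern and then find the most frequent patterns.

\begin{definition}
Let $C$ be a curve of degree $m$ over $\F_q$. Write its equation as a product $\prod_i F_i$ of forms that are irreducible over $\F_q$, with repetitions allowed. Up to a scalar, $F_i$ is the product of the $r_i$ conjugates of an absolutely irreducible form $f_i$ of degree $s_i$ over $\F_{q^{r_i}}$. The \textbf{type} of $C$ is the multiset $\tau=\{(r_i,s_i)\}$. We set
\[
\nu(\tau):=\frac12\Big(m^2-\sum_ir_is_i^2\Big).
\]
A type is \textbf{admissible} if all $r_i\ge2$ and it does not contain the pair $(2,1)$.
\end{definition}

The integer $\nu(\tau)$ is the number of nodes of a transverse curve of type $\tau$.

\begin{lemma}\label{lem:types}
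The following hold.
\begin{enumerate}
\item If $q$ is large in terms of $m$, every pointless curve of degree $m$ has admissible type.
\item There are $O(q^{B-\nu(\tau)})$ curves of type $\tau$.
\item Suppose that the pairs in $\tau$ are distinct. Then there are $O(q^{B-\nu(\tau)-1})$ non-transverse curves of type $\tau$, and the number of transverse ones is
\[
\big(1+O(q^{-1})\big)\,\frac{q^{B-\nu(\tau)}}{\prod_ir_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A rational, absolutely irreducible component has a rational point when $q$ is large, by Theorem~\ref{thm:lw}. Two conjugate lines over $\F_{q^2}$ meet in a rational point. This proves (1).

Up to a scalar, $f_i$ is a point of a projective space of dimension $s_i(s_i+3)/2$ over $\F_{q^{r_i}}$. Since $\sum_ir_is_i(s_i+3)/2=B-\nu(\tau)$, there are $(1+O(q^{-1}))\,q^{B-\nu(\tau)}$ tuples of such points. This gives (2).

For (3), choose an $\F_q$-basis of each field $\F_{q^{r_i}}$. The tuples $(f_i)$ become the rational points of an affine space, on which the coefficients of all the conjugates of the $f_i$ are independent linear coordinates over $K$. By Bertini's theorem, general curves of prescribed degrees have transverse union. The other tuples thus lie in a proper closed subset, of degree bounded in terms of $m$, and they make up a proportion $O(q^{-1})$. A tuple with transverse union defines a curve of type $\tau$. Each such curve comes from exactly $\prod_ir_i$ tuples up to scalars.
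\end{proof}

A rational point on a component also lies on all its conjugates. On a transverse curve, an orbit of three or more components therefore carries no rational point. For an orbit of two components, the rational points are the fixed points of Frobenius on their intersection. To describe this permutation, fix $\theta\in\F_{q^2}\setminus\F_q$ and write the equation of one component as $g_1+\theta g_2$, with $g_1,g_2$ rational. The two components then meet in the scheme $g_1=g_2=0$.

The next lemma is a case of the results of Entin~\cite{entin} on intersections of hypersurfaces. We recall the monodromy argument to make clear that no characteristic is excluded.

\begin{lemma}\label{lem:cheb}
Let $2\le s\le m$. Choose $(g_1,g_2)$ uniformly among the pairs of forms of degree $s$ over $\F_q$ that meet in exactly $s^2$ distinct points. The probability that Frobenius acts on these points with a given cycle type equals the corresponding probability for a uniform permutation of $s^2$ objects, up to an error $O(q^{-1/2})$.
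\end{lemma}

\begin{proof}
Let $U$ be the variety of pairs of coprime forms of degree $s$, and let
\[
V=\{(g_1,g_2,P)\in U\times\PP^2\mid g_1(P)=g_2(P)=0\}.
\]
This is an open subset of a vector bundle over $\PP^2$, so it is smooth and irreducible. The map $V\to U$ is finite, flat of degree $s^2$, and generically \'etale. By the Chebotarev theorem for varieties over finite fields (see~\cite{entin} for a uniform version), the statement holds provided that the geometric monodromy group is the full symmetric group.

Two distinct points impose independent conditions on forms of degree $s$. Hence the complement of the diagonal in $V\times_UV$ is irreducible, and the group is $2$-transitive. Next, take for $g_1$ and $g_2$ products of linear forms over $K$, chosen generally subject to one line of $g_2$ passing through a double point of $g_1$. Their intersection has one point of length $2$, and all its other points are reduced. Over the strict henselization of $U$ at this pair, $V$ splits into $s^2-2$ sections and one piece of degree $2$. That piece is integral because $V$ is smooth. The monodromy group thus contains a transposition. Being $2$-transitive, it is the symmetric group.
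\end{proof}

It remains to minimize $\nu$ over the admissible types.

\begin{lemma}\label{lem:opt}
The following hold.
\begin{enumerate}
\item Let $m=2s\ge4$. The type $\{(2,s)\}$ has $\nu=s^2$, and every other admissible type has $\nu\ge s^2+s$. For $m=6$, the value $s^2+s=12$ is attained only by $\{(3,2)\}$.
\item For $m\in\{3,5\}$, the only admissible type is $\{(m,1)\}$.
\item Let $m=2s+3\ge7$ and $\tau_1=\{(2,s),(3,1)\}$, so that $\nu(\tau_1)=s^2+6s+3$. The admissible types minimizing $\nu$ are $\{(3,3)\}$ alone if $m=9$, both $\tau_1$ and $\{(3,5)\}$ if $m=15$, and $\tau_1$ alone otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to maximize $\sigma=\sum_ir_is_i^2$. In (1), an admissible type other than $\{(2,s)\}$ has all $s_i\le s-1$. Hence $\sigma\le m(s-1)$, which means $\nu\ge s^2+s$. Equality forces $s_i=s-1$ for all $i$, and for $m=6$ this leaves only $\{(3,2)\}$. Part (2) holds because each pair of an admissible type has $r_is_i\ge3$.

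For (3), put $\sigma_1=(m-3)^2/2+3$, the value at $\tau_1$. A type consisting of a single pair $(r,m/r)$ has $r$ odd and $\sigma=m^2/r$. We compute
\[
\sigma_1-\frac{m^2}{5}=\frac{3(m-5)^2}{10}>0,\qquad\sigma_1-\frac{m^2}{3}=\frac{(m-3)(m-15)}{6}.
\]
Such a type therefore has $\sigma<\sigma_1$, except for $\{(3,3)\}$, where $\sigma>\sigma_1$, and $\{(3,5)\}$, where $\sigma=\sigma_1$.

Now take an admissible type with at least two pairs. Some product $u=r_is_i$ is odd, and then $r_i\ge3$. Since $m-u$ is even and at least $3$, we have $3\le u\le m-4$. Moreover,
\[
\sigma\le h(u):=\frac{u^2}{3}+\frac{(m-u)^2}{2}.
\]
The function $h$ is convex, with $h(3)=\sigma_1$ and $h(3)-h(m-4)=(m-7)(m+5)/6$. Thus $\sigma\le\sigma_1$, and equality requires $u=3$. It also requires the other pairs to contribute $(m-3)^2/2$, which happens only for the single pair $(2,s)$.
\end{proof}

\medskip
\section{The Density of MRD Codes with Three Rows}\label{sec:main}

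We now combine the two previous sections to solve Problem~\ref{pb} for $n=3$. We then compare the answer with the earlier results.

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
For every $m\ge3$ we have
\[
\delta_q^\rk(3\times m,m,3)=\delta_q^\rk(3\times m,2m,2)=\big(c_m+O(q^{-1/2})\big)\,q^{-e_m}\quad\mbox{as }q\to+\infty.
\]
For $m\notin\{3,5,6,9,15\}$, the exponent and the constant are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
$m$ & $e_m$ & $c_m$\\
\midrule
$2s$, with $s$ even & $s^2$ & $\Delta(s^2)/2$\\
$2s$, with $s$ odd & $s^2+3$ & $\Delta(s^2-3)/6$\\
$2s+3$, with $s$ even & $s^2+6s+3$ & $(s+1)\,\Delta(s^2)/6$\\
$2s+3$, with $s$ odd & $s^2+6s+3$ & $s\,\Delta(s^2)/6$\\
\bottomrule
\end{tabular}
\end{center}
The five remaining values are the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
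\toprule
$m$ & $3$ & $5$ & $6$ & $9$ & $15$\\
\midrule
$e_m$ & $3$ & $10$ & $12$ & $27$ & $75$\\
$c_m$ & $1/3$ & $1/5$ & $341/864$ & $1/3$ & $7\Delta(36)/6+1/3$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
For a type $\tau$, let $W(\tau)=q^{-B}\sum_Cw(C)$, where $C$ ranges over the pointless curves of type $\tau$. By~\eqref{eq:dual}, Proposition~\ref{prop:sum} and Lemma~\ref{lem:types}(1), it suffices to estimate the sum of $W(\tau)$ over the admissible types. Proposition~\ref{prop:bounded} and Lemma~\ref{lem:types}(2) give
\begin{equation}\label{eq:crude}
W(\tau)=O\big(q^{-\nu(\tau)}\big).
\end{equation}
If the pairs in $\tau$ are distinct, Lemma~\ref{lem:types}(3) shows in the same way that the non-transverse curves contribute $O(q^{-\nu(\tau)-1})$. We compute $W(\tau)$ in four cases.

\smallskip
\noindent\underline{Case 1}. \ Let $\tau=\{(r,s)\}$ with $r\ge3$ odd. Every transverse curve $C$ of this type is pointless. It has $\binom r2s^2$ nodes, and Frobenius permutes its components transitively. By Lemma~\ref{lem:hall} there is exactly one invariant score vector for $S=\emptyset$, with all entries equal to $(r-1)s^2/2$. Theorem~\ref{thm:nodal} gives $w(C)=1+O(q^{-1/2})$, and so
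\[
W(\tau)=\Big(\frac1r+O(q^{-1/2})\Big)\,q^{-\nu(\tau)}.
\]

\smallskip
\noindent\underline{Case 2}. \ Let $\tau=\{(2,s)\}$ with $s$ even. By Lemma~\ref{lem:cheb}, a proportion $\Delta(s^2)+O(q^{-1/2})$ of the transverse curves of this type are pointless. The only invariant score vector for $S=\emptyset$ is $(s^2/2,s^2/2)$. Hence $w(C)=1+O(q^{-1/2})$ and
\[
W(\tau)=\Big(\frac{\Delta(s^2)}{2}+O(q^{-1/2})\Big)\,q^{-s^2}.
\]

\smallskip
\noindent\underline{Case 3}. \ Let $\tau=\{(2,s)\}$ with $s\ge3$ odd, and put $N=s^2$. Here we need a better bound for the non-transverse curves. By Proposition~\ref{prop:parity} and Lemma~\ref{lem:types}(3), they contribute $O(q^{-N-4})$.

Let $C$ be transverse and pointless, and let $S$ be a Frobenius-stable set of nodes. An invariant score vector divides the $N-|S|$ other nodes equally between the two components. So $a(C,S)$ is $1$ when $|S|$ is odd and $0$ when $|S|$ is even. Since no node is rational, there is no stable set of size $1$, and the stable sets of size $3$ are the $3$-cycles of Frobenius. If $t(C)$ denotes their number, Theorem~\ref{thm:nodal} gives
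\[
w(C)=\big(t(C)+O(q^{-1/2})\big)\,q^{-3}.
\]
The total number of $3$-cycles in all the fixed-point-free permutations of $N$ objects is
\[
\frac{N(N-1)(N-2)}{3}\cdot(N-3)!\,\Delta(N-3)=\frac{N!\,\Delta(N-3)}{3}.
\]
Lemmas~\ref{lem:types}(3) and~\ref{lem:cheb} now yield
\[
W(\tau)=\Big(\frac{\Delta(s^2-3)}{6}+O(q^{-1/2})\Big)\,q^{-s^2-3}.
\]

\smallskip
\noindent\underline{Case 4}. \ Let $\tau=\{(2,s),(3,1)\}$ with $s\ge2$. A transverse curve $C$ of this type is pointless exactly when its two components of degree $s$ have no common rational point. By Lemma~\ref{lem:cheb}, this holds for a proportion $\Delta(s^2)+O(q^{-1/2})$ of these curves.

An invariant vector takes a value $\alpha$ on the two components of degree $s$ and a value $\beta$ on the three lines. By Lemma~\ref{lem:hall}, it is a score vector for $S=\emptyset$ if and only if
\[
2\alpha+3\beta=s^2+6s+3,\qquad2\alpha\ge s^2,\qquad3\beta\ge3 .
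\]
The solutions correspond to the integers $1\le\beta\le2s+1$ with $\beta\equiv s+1\pmod2$. Thus $a(C,\emptyset)=2\lfloor s/2\rfloor+1$, and
\[
W(\tau)=\Big(\frac{(2\lfloor s/2\rfloor+1)\,\Delta(s^2)}{6}+O(q^{-1/2})\Big)\,q^{-(s^2+6s+3)}.
\]

\smallskip
We conclude with Lemma~\ref{lem:opt}. If $4$ divides $m$, the main term comes from Case~2. If $m\equiv2\pmod4$ and $m\ge10$, it comes from Case~3, since $s^2+s>s^2+3$. For $m=6$, the types $\{(2,3)\}$ and $\{(3,2)\}$ both contribute at order $q^{-12}$, and
\[
c_6=\frac{\Delta(6)}{6}+\frac13=\frac{53}{864}+\frac13=\frac{341}{864}.
\]
For $m\in\{3,5,9\}$, the main term comes from Case~1. For $m=15$, Cases~1 and~4 both contribute at order $q^{-75}$. For the other odd values of $m$, only Case~4 does. In each instance all the remaining admissible types have $\nu\ge e_m+1$, so they are absorbed in the error term by~\eqref{eq:crude}.
\end{proof}

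\subsection{Consequences and Comparisons}
The density of two-dimensional, full-rank square codes was computed in~\cite[Section~6.1]{grsz}. Proposition~\ref{prop:sum} gives the asymptotics in the next dimension.

\begin{corollary}
For every $m\ge3$ we have $\delta_q^\rk(m\times m,3,m)=(c_m+O(q^{-1/2}))\,q^{-e_m}$ as $q\to+\infty$.
\end{corollary}

The proof of Theorem~\ref{thm:main} also describes a typical code. Recall that the \textbf{right idealizer} of $\mC\le\F_q^{3\times m}$ is the algebra of matrices $R\in\F_q^{m\times m}$ with $\mC R\subseteq\mC$. For a code that is linear over a proper extension of $\F_q$ acting on the rows, such as a Gabidulin code, it contains that extension.

\begin{corollary}
All but a proportion $O(q^{-1})$ of the full-rank $3\times m$ MRD codes have right idealizer equal to $\F_qI$.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, all but a proportion $O(q^{-1})$ of the codes come from a matrix $M\in X_{C,S}$ with $C$ transverse, where either $S=\emptyset$, or $C$ is as in Case~3 and $|S|=3<s^2$. In both situations $C_S$ is connected, so every endomorphism of $\mF_M$ is a scalar. If $\mC R\subseteq\mC$, then $MR=R'M$ for a constant matrix $R'$. This pair induces an endomorphism of $\mF_M$, say $\lambda$. Since $R'$ is its action on $H^0(\mF_M(1))=K^m$, we get $R'=\lambda I$, and then $R=\lambda I$.
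\end{proof}

We end by listing how Theorem~\ref{thm:main} relates to what was known.
\begin{enumerate}
\item For $m=3$ it recovers Theorem~\ref{thm:known}(2) without the classification of three-dimensional semifields. For $n=3$ and general $m$, it replaces the bound $O(q^{-1})$ of Theorem~\ref{thm:known}(3) by an asymptotic formula.

\item For $m=3,4,\dots,12$ the exponents $e_m$ are
\[
3,\ 4,\ 10,\ 12,\ 19,\ 16,\ 27,\ 28,\ 43,\ 36 .
\]
The sequence is not monotone. For instance, when $q$ is large, MRD codes are far denser among $3\times8$ codes than among $3\times7$ codes.

\item The numbers $\Delta(N)$ occur both for $n=2$ and for $n=3$. For two rows, the permutation without fixed points acts on the $m$ roots of a binary form. For three rows, it acts on the intersection points of two conjugate curves.

\item Our method does not extend directly to $n\ge4$. It relies on Proposition~\ref{prop:bounded}, which reflects the fact that all curves of degree $m$ have the same number of parameters of determinantal representations. In four variables, a general form of degree at least $4$ has no linear determinantal representation at all; see~\cite{beau}.
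\end{enumerate}

\bigskip
\end{document}
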